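\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Lat}{\mathcal{L}_q}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{t_{\mathrm{E}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\im}{im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main} (restated)}
\newtheorem*{sunthm}{Theorem \ref{thm:sun} (restated)}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Expectation Thresholds and Sunflowers in the Lattice of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
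\maketitle

\begin{abstract}
An ideal $Q$ of subspaces of $\F_q^n$ has a threshold $t(Q)$, the dimension at which a random subspace typically stops belonging to $Q$. It also has an expectation threshold $\tE(Q)$, the best lower bound on $t(Q)$ that a first moment argument can give. We solve the Kahn--Kalai problem in this setting. If the minimal subspaces outside $Q$ have dimension at most $\ell$, then
\[
  \tE(Q) \le t(Q) \le \tE(Q) + \ell/2 + 11,
\]
and a gap of at least $\ell/2-1$ occurs over every finite field. In particular, the logarithmic bound of the boolean lattice has no $q$-analog. A variant of the extremal example disproves the conjecture of Ihringer and Kupavskii on the Erd\H{o}s--Rado sunflower problem for vector spaces.
\end{abstract}

\section{Introduction}

Fix a prime power $q$. We write $\Lat(n)$ for the set of subspaces of $\F_q^n$ and $\Lat(n,k)$ for those of dimension $k$. An \emph{ideal} $Q \subset \Lat(n)$ is a family closed under taking subspaces; we always assume that it contains $0$ and omits $\F_q^n$. Its density $\mu_k(Q)$ is the probability that a uniformly random member of $\Lat(n,k)$ lies in $Q$. Its \emph{threshold} $t(Q)$ is the least $k$ with $\mu_k(Q) < 1/2$. Rossman \cite{Ros19} proved that the densities of every ideal fall from near $1$ to near $0$ within a bounded number of steps around $t(Q)$. His theorem does not say where this happens. Our question is: How accurately can a first moment calculation locate $t(Q)$?

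Call $\G \subseteq \Lat(n)$ a \emph{cover} for $Q$ if every subspace outside $Q$ contains a member of $\G$. Let $e_k(\G)$ be the expected number of members of $\G$ inside a random $k$-dimensional subspace. Then $1-\mu_k(Q) \le e_k(\G)$, so the \emph{expectation threshold}
\[
  \tE(Q) := \min\{k : e_k(\G) > 1/2 \text{ for every cover } \G \text{ for } Q\}
\]
is at most $t(Q)$. We say that $Q$ is \emph{$\ell$-bounded} if every minimal subspace outside $Q$ has dimension at most $\ell$.

In the boolean lattice, Kahn and Kalai \cite{KK07} conjectured, and Park and Pham \cite{PP24} proved, that the two thresholds differ in density by a factor logarithmic in the size of the minimal sets. One extra dimension multiplies the density of a subspace by $q$. So whether we count an $\ell$-dimensional subspace as having size $\ell$ or size $q^\ell$, the analogy predicts $t(Q)-\tE(Q) = O(\log \ell)$. The prediction is false, and we determine the true worst case up to an absolute additive constant.

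\begin{thm}\label{thm:main}
Every $\ell$-bounded ideal $Q$ in $\Lat(n)$ satisfies
\[
  \tE(Q) \le t(Q) \le \tE(Q) + g,
  \qquad\text{where}\quad
  g := \left\lceil \frac{\ell-1}{2} + \log_q 1536 \right\rceil \le \frac{\ell}{2}+11.
\]
\end{thm}

There are $\ell$-bounded ideals whose gap $t(Q)-\tE(Q)$ is
\begin{itemize}
\item at least $\lceil \ell/2 \rceil - 1$, for every $q$ and every $n \ge 2\ell$;
\item exactly $g = \ell/2$, when $\ell$ is even, $n = 2\ell$, and $q \ge 1536^2$ is a square.
\end{itemize}
We know of no earlier bound on this gap for general ideals, nor of a place where the question is stated in print.

The boolean theorem grew out of work on sunflowers \cite{ALWZ21,FKNP21}, and the two subjects are linked for subspaces as well. Distinct $\ell$-dimensional spaces $A_1,\dots,A_s$ form an \emph{$s$-sunflower} if their pairwise intersections all equal one space $K$ and the sum of the quotients $A_i/K$ is direct. Let $f_q(\ell,s)$ be the largest size of a family of $\ell$-dimensional spaces over $\F_q$, in any ambient dimension, with no $s$-sunflower. For fixed $s \ge 3$, Ihringer and Kupavskii \cite{IK25} proved that
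\[
  (s-2)\,\ell^2/2 - O(\ell) \le \log_q f_q(\ell,s) \le (s-1)\,\ell^2/2 + O(\ell),
\]
and they conjectured that their construction for the lower bound is optimal up to a factor $C(q,s)^\ell$. Our extremal example leads to much larger families.

\begin{thm}\label{thm:sun}
For all $s \ge 3$ and $\ell \ge 1$,
\[
  \log_q f_q(\ell,s) \ge (s-1)\binom{\ell+1}{2} - \ell - \Lambda,
  \qquad\text{where}\quad
  \Lambda := \sum_{i \ge 1} \max\{\ell - i(s-1),\,0\} \le \frac{\ell^2}{2(s-1)}.
\]
In particular, the conjecture of Ihringer and Kupavskii fails for every $q$ and every $s \ge 3$.
\end{thm}

We review earlier results, and the ideas we take from them, in \S\ref{sec:prior}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof} by a second moment argument that resembles the Cauchy--Schwarz argument for shadows in \cite{Ros19}. The examples above are constructed in \S\ref{sec:tight}, and Theorem \ref{thm:sun} is proved in \S\ref{sec:sun}.

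\section{The theorems of Park--Pham and Rossman}\label{sec:prior}

Let $\mathcal F$ be a nontrivial upward-closed family of subsets of a finite set. Let $p_c$ be the density at which a random subset belongs to $\mathcal F$ with probability $1/2$. Let $p_{\mathrm E}$ be the largest $p$ for which there is a family $\G$ with $\sum_{G \in \G} p^{|G|} \le 1/2$ such that every member of $\mathcal F$ contains a member of $\G$.

\begin{thm}[Park--Pham \cite{PP24}]\label{thm:PP}
If the minimal members of $\mathcal F$ have size at most $\ell$, where $\ell \ge 2$, then $p_{\mathrm E} \le p_c \le C p_{\mathrm E} \log \ell$ for an absolute constant $C$.
\end{thm}

This theorem does not apply to the set of vectors in a random subspace, since their membership events are far from independent. For subspaces, the width of the transition is governed by the following result.

\begin{thm}[Rossman \cite{Ros19}]\label{thm:Ros}
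Let $Q$ be an ideal in $\Lat(n)$ and $1 \le k \le n-1$. If $\mu_k(Q) = (1+z)^{-1}$, then $\mu_{k+1}(Q) \le (1+qz)^{-1}$ and $\mu_{k-1}(Q) \ge (1+z/q)^{-1}$.
\end{thm}

Together, Theorems \ref{thm:main} and \ref{thm:Ros} confine the whole transition. For every integer $i \ge 0$, we have $\mu_k(Q) \ge 1-q^{-i}$ when $k \le \tE(Q)-1-i$, and $\mu_k(Q) \le q^{-i}$ when $k \ge \tE(Q)+g+i$.

Thresholds of particular ideals have been located in coding theory, where a random member of $\Lat(n,k)$ is a random linear code of rate $k/n$. Mosheiff, Resch, Ron-Zewi, Silas and Wootters \cite{MRRSW20} showed that first moments give the threshold rate up to $o(1)$ when $\ell$ is bounded and $Q$ is invariant under permutations of the coordinates. Levi, Mosheiff and Shagrithaya \cite{LMS24} proved a counterpart for coordinate-wise linear properties over large fields. Theorem \ref{thm:main} assumes no symmetry or structure, and it gives the threshold rate up to $o(1)$ whenever $\ell = o(n)$. By \S\ref{sec:tight}, this range of $\ell$ cannot be enlarged.

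\subsection{Context of the method}

To prove Theorem \ref{thm:Ros}, Rossman counts, for each subspace on one level, the members of a family $S$ on the next level that are incident with it. The Cauchy--Schwarz inequality bounds the second moment of this count from below in terms of the shadow of $S$. The second eigenvalue of the Grassmann graph bounds it from above. We make a similar comparison between two distant levels, with two differences. The lower bound is put in a form that tolerates an error, so that it can be iterated (Lemma \ref{la:CS}). The upper bound is an estimate that improves when no subspace lies in many members of $S$ (Lemma \ref{la:var}). A related second moment computation for sets appears in \cite{MNSZ22}.

These two lemmas yield a subspace version of the quasi-sunflower lemma of \cite{Ros14}. Its proof is the induction of Erd\H{o}s and Rado \cite{ER60}, which Ihringer and Kupavskii \cite{IK25,IK26} adapted to subspaces. We then extract a cover by Razborov's closure argument \cite{Raz85}, in the probabilistic form used in \cite{Ros14}. For sets, this route loses a factor polynomial in $\ell$ and has been superseded by \cite{ALWZ21,FKNP21,PP24}. For subspaces it turns out to be optimal.

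\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $0 \le k < n$, put $c := n-k$, and let $W$ be uniformly random in $\Lat(n,k)$. A given $a$-dimensional subspace lies in $W$ with probability
\[
  \pi_a := \theta_0\theta_1\cdots\theta_{a-1},
  \qquad\text{where}\quad
  \theta_i := \frac{q^{k-i}-1}{q^{n-i}-1} \ \text{ for } i<k
  \quad\text{and}\quad \theta_i := 0 \ \text{ for } i \ge k.
\]
For $i<k$ we can write $\theta_i = q^{-c}\bigl(1-(q^c-1)/(q^{n-i}-1)\bigr)$. Thus
\begin{equation}\label{eq:theta}
  q^{-c} \ge \theta_0 \ge \theta_1 \ge \cdots,
  \qquad\text{and}\qquad
  \theta_i \ge q^{-c}(1-q^{i-k}) \ge q^{-c}/2 \quad\text{for } i<k.
\end{equation}
We also need a bound on the number of $j$-dimensional subspaces of an $a$-dimensional space:
\begin{equation}\label{eq:gauss}
  \qbinom{a}{j} = \prod_{i=1}^{j} \frac{q^{a-j+i}-1}{q^i-1} \le 2^j q^{j(a-j)}.
\end{equation}

In the three lemmas below, $Q$ may be any subset of $\Lat(n)$.

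\begin{df}
For a subspace $T$ of dimension at most $k$, let
\[
  \rho(T) := \Pr[\,W \in Q \mid T \subseteq W\,].
\]
In particular $\rho(0) = \mu_k(Q)$. For $1 \le a \le k$ and nonempty $S \subseteq \Lat(n,a)$, let
\[
  S_T := \{A \in S : T \subseteq A\},\qquad
  \Delta_j(S) := \max_{\dim T = j} \frac{|S_T|}{|S|},\qquad
  X_S := \frac{|\{A \in S : A \subseteq W\}|}{\pi_a |S|}.
\]
\end{df}

The random variable $X_S$ has mean $1$. We first bound its variance from below.

\begin{la}\label{la:CS}
For all $1 \le a \le k$ and nonempty $S \subseteq \Lat(n,a)$,
\[
  \rho(0) \le \max_{A \in S} \rho(A) + \sqrt{\Var(X_S)\,\rho(0)\,(1-\rho(0))}.
\]
\end{la}

\begin{proof}
Let $Y$ be the indicator of the event $W \in Q$. Then
\[
  \Ex[X_S Y] = \frac{1}{|S|}\sum_{A \in S} \frac{\Pr[\,A \subseteq W,\ W \in Q\,]}{\pi_a}
  = \frac{1}{|S|}\sum_{A \in S} \rho(A).
\]
Since $\Ex[X_S]\Ex[Y] = \rho(0)$, the Cauchy--Schwarz inequality shows that $\rho(0)$ differs from this average by at most $\sqrt{\Var(X_S)\Var(Y)}$. Finally, $\Var(Y) = \rho(0)(1-\rho(0))$.
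\end{proof}

If $Q$ consists of the subspaces containing no member of $S$, then Lemma \ref{la:CS} says that the upper shadow of $S$ in $\Lat(n,k)$ has density at least $(1+\Var(X_S))^{-1}$. For $k=a+1$, this is the Cauchy--Schwarz step of \cite{Ros19} read in the dual lattice. Now we bound the variance from above.

\begin{la}\label{la:var}
For all $1 \le a \le k$ and nonempty $S \subseteq \Lat(n,a)$,
\[
  \Var(X_S) \le \sum_{j=1}^{a} 4^j q^{cj+j(a-j)} \Delta_j(S).
\]
\end{la}

\begin{proof}
Let $A$ and $A'$ be independent uniform members of $S$, and let $J := \dim(A \cap A')$. As $\dim(A+A') = 2a-J$, we have $\Ex[X_S^2] = \Ex[\pi_{2a-J}]/\pi_a^2$. The $\theta_i$ are non-increasing, so $\pi_{2a-j} \le \pi_a\pi_{a-j}$ for $0 \le j \le a$. By \eqref{eq:theta},
\[
  \frac{\pi_{2a-j}}{\pi_a^2} \le \frac{\pi_{a-j}}{\pi_a}
  = \frac{1}{\theta_{a-j}\cdots\theta_{a-1}} \le (2q^c)^j.
\]
The event $J=0$ therefore contributes at most $1$ to $\Ex[X_S^2]$. For $j \ge 1$, a union bound over the $j$-dimensional subspaces of $A$ gives $\Pr[J=j] \le \qbinom{a}{j}\Delta_j(S)$. Hence
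\[
  \Var(X_S) = \Ex[X_S^2]-1 \le \sum_{j=1}^{a} (2q^c)^j \qbinom{a}{j} \Delta_j(S),
\]
and \eqref{eq:gauss} completes the proof.
\end{proof}

Combining the two bounds, we find that any large family can be traded for a smaller subspace at little cost in $\rho$.

\begin{la}\label{la:kernel}
Let $1 \le a \le k$ and $L \ge 8$, and suppose that $S \subseteq \Lat(n,a)$ satisfies $|S| > L^a q^{ca+\binom{a}{2}}$. Then some member of $S$ has a proper subspace $T$ with
\[
  \rho(T) \le \max_{A \in S} \rho(A) + \sqrt{2/L}.
\]
\end{la}

\begin{proof}
For $0 \le b \le a$, put $N_b := L^b q^{cb+\binom{b}{2}}$. Among the subspaces $T$ of dimension at most $a$ with $|S_T| > N_{a-\dim T}$, choose one of largest dimension. The zero subspace qualifies, so $T$ exists. No $a$-dimensional subspace qualifies, because $N_0=1$. Thus $b := a-\dim T$ is at least $1$, and $T$ is a proper subspace of every member of the nonempty family $S_T$.

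Pass to the quotient $\F_q^n/T$, with
\[
  S' := \{A/T : A \in S_T\},\qquad Q' := \{B/T : T \subseteq B \in Q\}.
\]
Conditioned on $T \subseteq W$, the space $W/T$ is a uniformly random subspace of the quotient, again of codimension $c$. The function $\rho'$ defined by $Q'$ satisfies $\rho'(0) = \rho(T)$ and $\rho'(A/T) = \rho(A)$. The members of $S'$ have dimension $b \le k - \dim T$, so both lemmas apply in the quotient.

By the maximality of $\dim T$ and the identity $\binom{b}{2} = \binom{b-j}{2}+j(b-j)+\binom{j}{2}$, we have
\[
  \Delta_j(S') \le \frac{N_{b-j}}{N_b} = L^{-j} q^{-cj-j(b-j)-\binom{j}{2}}
  \qquad\text{for } 1 \le j \le b.
\]
Lemma \ref{la:var} now gives $\Var(X_{S'}) \le \sum_{j \ge 1} (4/L)^j \le 8/L$. The result follows from Lemma \ref{la:CS}, since $\rho(T)(1-\rho(T)) \le 1/4$.
\end{proof}

We can now construct the cover.

\begin{mainthm}
Every $\ell$-bounded ideal $Q$ in $\Lat(n)$ satisfies $\tE(Q) \le t(Q) \le \tE(Q)+g$, where $g = \lceil (\ell-1)/2+\log_q 1536 \rceil$.
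\end{mainthm}

\begin{proof}
Only the upper bound needs proof. Take $k := t(Q)-1$, so that $\rho(0) \ge 1/2$. We may assume $k \ge g$, since otherwise $t(Q) \le g$. For $1 \le a \le \ell$, put
\[
  L_a := 512\,q^{(\ell-a)/2},\qquad
  \delta_a := \sqrt{2/L_a} = \frac{q^{-(\ell-a)/4}}{16}.
\]
For $0 \le a \le \ell$, put $\eps_a := \delta_{a+1}+\dots+\delta_\ell$. The $\eps_a$ decrease to $\eps_\ell = 0$, and
\[
  \eps_0 \le \frac{1}{16\,(1-2^{-1/4})} < \frac12.
\]

Call a subspace $T$ of dimension at most $\min\{k,\ell\}$ \emph{decisive} if $\rho(T) \le \eps_{\dim T}$. The zero subspace is not decisive. A minimal subspace $A \notin Q$ of dimension at most $k$ is decisive, because $\dim A \le \ell$ and $\rho(A)=0$. Let $\G$ consist of the inclusion-minimal decisive subspaces, together with the minimal subspaces outside $Q$ of dimension greater than $k$. Then $\G$ is a cover for $Q$.

For $1 \le a \le \min\{k,\ell\}$, let $\G_a := \G \cap \Lat(n,a)$. We claim that
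\begin{equation}\label{eq:count}
  |\G_a| \le L_a^a\, q^{ca+\binom{a}{2}} = \bigl(512\,q^{c+(\ell-1)/2}\bigr)^a.
\end{equation}
If not, Lemma \ref{la:kernel} gives a proper subspace $T$ of a member of $\G_a$ with
\[
  \rho(T) \le \eps_a+\delta_a = \eps_{a-1} \le \eps_{\dim T}.
\]
Then $T$ is decisive, which contradicts the minimality of that member.

A random subspace of dimension $k-g$ contains no member of $\G$ of dimension greater than $k$. It contains a given member of $\G_a$ with probability at most $q^{-(c+g)a}$. So \eqref{eq:count} and the choice of $g$ imply
\[
  e_{k-g}(\G) \le \sum_{a \ge 1} \bigl(512\,q^{(\ell-1)/2-g}\bigr)^a \le \sum_{a \ge 1} 3^{-a} = \frac12.
\]
Since $e_j(\G)$ is non-decreasing in $j$, we conclude that $\tE(Q) \ge k-g+1 = t(Q)-g$.
\end{proof}

The cover $\G$ is defined from $Q$ without any choices, so it inherits every symmetry of $Q$. This settles the subspace version of the second conjecture in \cite{KK07}, which concerns copies of a fixed graph. (For graphs, a proof is announced in \cite{OAI26}.)

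\begin{cor}\label{cor:orbit}
Let $\Gamma$ be a subgroup of $\mathrm{GL}_n(\F_q)$ and let $A \in \Lat(n,\ell)$, where $\ell \ge 1$. Let $Q$ be the ideal of subspaces containing no member of the orbit $\Gamma A$. Let $t_A$ be the least $k$ such that $e_k(\Gamma T) > 1/2$ for every subspace $T \subseteq A$. Then $t_A \le t(Q) \le t_A+g$.
\end{cor}

\begin{proof}
Each orbit $\Gamma T$ with $T \subseteq A$ is a cover, so $t_A \le \tE(Q) \le t(Q)$. For the upper bound we may assume $t(Q)>g$. The cover $\G$ above is $\Gamma$-invariant and has a member $T \subseteq A$. Hence $\Gamma T \subseteq \G$ and $e_{t(Q)-1-g}(\Gamma T) \le 1/2$.
\end{proof}

\section{Tightness of the bound}\label{sec:tight}

The examples come from totally isotropic subspaces. We use the standard formulas for their number \cite[\S9.4]{BCN89}.

\begin{prop}\label{prop:tight}
For all $q$, all $\ell \ge 1$ and all $n \ge 2\ell$, some $\ell$-bounded ideal $Q$ in $\Lat(n)$ has $t(Q)-\tE(Q) \ge \lceil \ell/2 \rceil-1$.
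\end{prop}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell \ge 2$. Write $\F_q^n = U \oplus R$, where $\dim U = 2\ell$ and $\dim R = d := n-2\ell$, and give $U$ a nondegenerate alternating form. A \emph{Lagrangian} is a totally isotropic $\ell$-dimensional subspace of $U$. Let $S$ be the set of graphs of linear maps from Lagrangians to $R$. Let $Q$ be the $\ell$-bounded ideal of subspaces containing no member of $S$.

We first show that $t(Q) \ge 2\ell-1$. Let $W$ be uniformly random in $\Lat(n,2\ell-2)$. The law of its projection to $U$ is invariant under $\mathrm{GL}(U)$. Enlarging this projection at random therefore gives a uniformly random $(2\ell-2)$-dimensional subspace $W'$ of $U$. If $W \notin Q$, then $W'$ contains a Lagrangian. That Lagrangian contains the orthogonal complement of $W'$ with respect to the form, so this complement is totally isotropic. But the complement is a uniformly random $2$-dimensional subspace of $U$, and so
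\[
  1-\mu_{2\ell-2}(Q) \le \frac{q^{2\ell-1}-q}{q^{2\ell}-q} < \frac1q \le \frac12.
\]

Next we show that $\tE(Q) \le k := 2\ell-\lceil \ell/2 \rceil$. Put $c := n-k = d+\lceil \ell/2 \rceil$. Let $A$ be uniformly random in $S$, and let $T$ have dimension $a \le \ell$. The event $T \subseteq A$ is impossible unless $T$ projects injectively onto a totally isotropic subspace of $U$. In that case the projection lies in $\prod_{i=1}^{\ell-a}(q^i+1)$ of the $\prod_{i=1}^{\ell}(q^i+1)$ Lagrangians, and $T$ prescribes the linear map on $a$ dimensions. Therefore
\begin{equation}\label{eq:spread}
  \Pr[\,T \subseteq A\,] \le q^{-da}\prod_{i=\ell-a+1}^{\ell} \frac{1}{q^i+1}
  \le q^{-(d+(\ell+1)/2)a} \le q^{-ca}.
\end{equation}
On the other hand, $k \ge \ell+1$. By \eqref{eq:theta}, a random $k$-dimensional subspace contains $T$ with probability
\[
  \pi_a \ge q^{-ca}\Bigl(1-\sum_{i<a} q^{i-k}\Bigr) > \frac{q^{-ca}}{2}.
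\]
If $\G$ is any cover, then $A$ always contains a member of $\G$. Hence
\[
  e_k(\G) > \frac12 \sum_{G \in \G,\ \dim G \le \ell} \Pr[\,G \subseteq A\,] \ge \frac12. \qedhere
\]
\end{proof}

Hermitian forms give the second example of the introduction. Let $q=r^2$ with $r \ge 3$, let $\ell$ be even, and let $n=2\ell$. Take for $S$ the $\prod_{i=1}^{\ell}(r^{2i-1}+1)$ maximal totally isotropic subspaces of a nondegenerate Hermitian form, and define $Q$ as before. A hyperplane lies outside $Q$ exactly when its orthogonal complement is isotropic. This has probability $(r^{2\ell-1}+1)/(r^{2\ell}+1) < 1/2$, so $t(Q) = 2\ell$. In place of \eqref{eq:spread} we have
\[
  \Pr[\,T \subseteq A\,] \le \prod_{i=\ell-a+1}^{\ell} \frac{1}{r^{2i-1}+1} \le r^{-a(2\ell-a)} \le q^{-a\ell/2},
\]
and the last step of the proof gives $\tE(Q) \le 2\ell-\ell/2$. The gap is thus at least $\ell/2$, which equals $g$ once $q \ge 1536^2$.

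Inequality \eqref{eq:spread} says that $S$ is spread, with parameter $q^{d+(\ell+1)/2}$. Yet a random subspace of codimension $d+2$ contains a member of $S$ with probability less than $1/q$. So the spread lemma of \cite{ALWZ21,FKNP21} also has no $q$-analog with a logarithmic loss.

\section{Application to the sunflower problem}\label{sec:sun}

The bounds of Ihringer and Kupavskii \cite{IK25} are as follows. For $s \ge 3$ and $\ell \ge 2$,
\begin{equation}\label{eq:IK}
  f_q(\ell,s) \le \Bigl(\frac{q}{q-1}\Bigr)^{\ell} q^{(s-1)\binom{\ell+1}{2}-\ell}.
\end{equation}
When $s \ge \ell+1$, they attain \eqref{eq:IK} up to the factor $(q/(q-1))^\ell$. When $s \le \ell$, they construct a sunflower-free family $\mathcal B(s,\ell)$ of size at least $q^{(s-2)\binom{\ell+1}{2}-\ell}$. Their conjecture is that
\[
  f_q(\ell,s) \le C(q,s)^\ell\,|\mathcal B(s,\ell)| \qquad\text{for all } \ell \ge s.
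\]

To refute it we need an upper bound on $|\mathcal B(s,\ell)|$. This family is built in $s-1$ nested stages. After passing to a quotient, stage $i$ chooses from a family of $\ell$-dimensional subspaces of a space of dimension at most $2\ell$. No two of these share a subspace of dimension $d_i := \lfloor \ell(s-1-i)/(s-1) \rfloor+1$. Such a family has at most $\qbinom{2\ell}{d_i}/\qbinom{\ell}{d_i} \le (2q^\ell)^{d_i}$ members. As $\sum_i d_i \le (s-2)\ell/2+s-1$, we obtain
\begin{equation}\label{eq:B}
  \log_q |\mathcal B(s,\ell)| \le (s-2)\,\ell^2/2+O(s\ell).
\end{equation}

Our construction starts from the example of \S\ref{sec:tight}. In suitable coordinates, the Lagrangians complementary to a fixed one are the graphs of symmetric matrices. We take graphs of $(s-1)$-tuples of symmetric matrices. Any $s$ of these with a given common subspace span at most the dimension that a sunflower requires. A few linear equations then make the inequality strict.

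\begin{sunthm}
For all $s \ge 3$ and $\ell \ge 1$, we have $\log_q f_q(\ell,s) \ge (s-1)\binom{\ell+1}{2}-\ell-\Lambda$, where $\Lambda = \sum_{i \ge 1} \max\{\ell-i(s-1),0\} \le \ell^2/(2(s-1))$. In particular, the conjecture of Ihringer and Kupavskii fails for every $q$ and every $s \ge 3$.
\end{sunthm}

\begin{proof}
Put $m := s-1$. Let $u_1,\dots,u_\ell$ be the standard basis of $\F_q^\ell$, and set $u_j := 0$ for $j>\ell$. Orthogonal complements are taken with respect to the dot product. For each $i \ge 0$ with $im<\ell$, define a linear functional on $(\F_q^\ell)^m$ by
\[
  \lambda_i(y_1,\dots,y_m) := u_{im+1}\cdot y_1+\dots+u_{im+m}\cdot y_m.
\]
Regard a tuple $M=(M_1,\dots,M_m)$ of symmetric $\ell\times\ell$ matrices as the linear map $x \mapsto (M_1x,\dots,M_mx)$. Let $\M$ be the vector space of those tuples that satisfy
\begin{equation}\label{eq:cut}
  \lambda_i(Mu_j) = 0 \qquad\text{for all } i \ge 0 \text{ and all } j \text{ with } im<j \le \ell.
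\end{equation}
There are $\ell+\Lambda$ equations in \eqref{eq:cut}, so $\dim\M \ge m\binom{\ell+1}{2}-\ell-\Lambda$. The graphs
\[
  A_M := \{(x,Mx) : x \in \F_q^\ell\} \qquad (M \in \M)
\]
are distinct $\ell$-dimensional subspaces of $\F_q^{s\ell}$. We show that they contain no $s$-sunflower.

Suppose that $A_{M^0},\dots,A_{M^m}$ form one. Let $K \subseteq \F_q^\ell$ be the projection of their common intersection to the first $\ell$ coordinates. This projection is injective, so $a := \dim K$ is the dimension of the intersection, and $a<\ell$. The differences $D^h := M^h-M^0$, for $1 \le h \le m$, belong to $\M$ and vanish on $K$. Put $Y := \im D^1+\dots+\im D^m$. Then
\[
  A_{M^0}+\dots+A_{M^m} = A_{M^0} \oplus (0 \times Y).
\]
By the definition of a sunflower, the left side has dimension $a+s(\ell-a) = \ell+m(\ell-a)$. Hence $\dim Y = m(\ell-a)$. A symmetric matrix that vanishes on $K$ has its image in $K^\perp$. So $Y \subseteq (K^\perp)^m$, and comparing dimensions gives $Y = (K^\perp)^m$.

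Since $K \ne \F_q^\ell$, there is a least $i \ge 0$ such that $u_{im+1},\dots,u_{im+m}$ do not all lie in $K$. As $K = K^{\perp\perp}$, the functional $\lambda_i$ is nonzero on $(K^\perp)^m$. However, $\lambda_i(D^h u_j) = 0$ for all $h$ and $j$. For $j \le im$ this holds because $u_j \in K$, and for $j>im$ it holds by \eqref{eq:cut}. Thus $\lambda_i$ vanishes on $Y$, a contradiction.

Finally, $\Lambda \le \int_0^{\ell/m} (\ell-mx)\,dx = \ell^2/(2m)$. Comparing with \eqref{eq:B},
\[
  \log_q \frac{f_q(\ell,s)}{|\mathcal B(s,\ell)|} \ge \Bigl(1-\frac{1}{s-1}\Bigr)\frac{\ell^2}{2}-O(s\ell) \ge \frac{\ell^2}{4}-O(s\ell),
\]
so the ratio exceeds $C^\ell$ for any constant $C$ once $\ell$ is large.
\end{proof}

For $s \ge \ell+1$ we have $\Lambda=0$, and Theorem \ref{thm:sun} gives the same bound as \cite{IK25}. For $s \ge \eps\ell$, it shows that \eqref{eq:IK} is tight up to a factor $q^{O(\ell/\eps)}$. For fixed $s$ we do not determine the leading term of $\log_q f_q(\ell,s)$. When $s=3$, for instance, the coefficient of $\ell^2$ was conjectured to be $1/2$. We now know that it lies between $3/4$ and $1$, and its value remains open.

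\begin{thebibliography}{99}

\bibitem{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics} 194 (2021), 795--815.

\bibitem{BCN89}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier.
\emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society} 35 (1960), 85--90.

\bibitem{FKNP21}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Annals of Mathematics} 194 (2021), 475--495.

\bibitem{IK25}
F.~Ihringer and A.~Kupavskii.
The Erd\H{o}s--Rado sunflower problem for vector spaces.
arXiv:2505.03671, 2025.

\bibitem{IK26}
F.~Ihringer and A.~Kupavskii.
Structure of $t$-intersecting families of vector spaces.
arXiv:2605.02698, 2026.

\bibitem{KK07}
J.~Kahn and G.~Kalai.
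Thresholds and expectation thresholds.
\emph{Combinatorics, Probability and Computing} 16 (2007), 495--502.

\bibitem{LMS24}
M.~Levi, J.~Mosheiff and N.~Shagrithaya.
Random Reed--Solomon codes and random linear codes are locally equivalent.
arXiv preprint, 2024.

\bibitem{MRRSW20}
J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters.
LDPC codes achieve list decoding capacity.
In \emph{Proceedings of the 61st IEEE Symposium on Foundations of Computer Science}, 2020.

\bibitem{MNSZ22}
E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik.
A second moment proof of the spread lemma.
arXiv preprint, 2022.

\bibitem{OAI26}
OpenAI.
The second Kahn--Kalai conjecture.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PP24}
J.~Park and H.~T. Pham.
A proof of the Kahn--Kalai conjecture.
\emph{Journal of the American Mathematical Society} 37 (2024), 235--243.

\bibitem{Raz85}
A.~A. Razborov.
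Lower bounds on the monotone complexity of some Boolean functions.
\emph{Doklady Akademii Nauk SSSR} 281 (1985), 798--801.

\bibitem{Ros14}
B.~Rossman.
The monotone complexity of $k$-clique on random graphs.
\emph{SIAM Journal on Computing} 43 (2014), 256--279.

\bibitem{Ros19}
B.~Rossman.
Thresholds in the lattice of subspaces of $(\F_q)^n$.
arXiv preprint, October 2019.

\end{thebibliography}

\end{document}
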